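\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{A short proof that constant average degree forces\\ nested cycles without crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for every $k$, every graph of sufficiently large
constant average degree contains $k$ edge-disjoint cycles with nested vertex
sets and compatible cyclic orders. This was conjectured by Thomassen. It was
recently proved by Ai, Gutin and Hao, and independently, for average degree
$2^{O_k(\log^* n)}$, by Dragani\'c. Our proof is a single induction on $k$,
and the only result it quotes is Hall's marriage theorem.
\end{abstract}

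\section{Introduction}

Graphs are finite, simple and have at least one vertex. Cycles
$C_1,\dots,C_k$ are \emph{nested} if they are pairwise edge-disjoint,
$V(C_1)\subseteq\dots\subseteq V(C_k)$, and they can be oriented so that, for
all $a<b$, the vertices of $C_a$ occur in the same cyclic order on $C_a$ and
on $C_b$.

\paragraph{Previous results.}
Erd\H{o}s~\cite{Erdos} asked how many edges force two nested cycles, and
Thomassen~\cite{Thomassen} conjectured that constant average degree forces any
fixed number $k$ of them. Gil Fern\'andez, Kim, Kim and Liu~\cite{GKKL} proved
the case $k=2$. For $k\ge3$, Xu, Zeng and Zhang~\cite{XZZ} showed that average
degree $O_k((\log n)^{k-1}(\log\log n)^{k-3})$ suffices in an $n$-vertex
graph. Dragani\'c~\cite{Draganic} showed that $2^{C(k)\log^*n}$ suffices.
Independently, Ai, Gutin and Hao~\cite{AGH} obtained first
$O_k((\log\log n)^2/\log\log\log n)$ and then, in a revised version, a
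constant. We give a much simpler proof of the constant bound, in the following
form.

\begin{thm}\label{thm:main}
For every integer $k\ge1$ and every $\gamma>0$ there is $D=D(k,\gamma)$ such
that every $n$-vertex graph with at least $Dn$ edges contains $k$ nested
cycles, each of length at most $n^\gamma$.
\end{thm}

This contains the main theorem of~\cite{Draganic}. Indeed, $\log^*n\ge1$ for
$n\ge2$, so average degree $2^{C\log^*n}$ suffices as soon as
$2^C\ge 2D(k,1)$.

\paragraph{What is new.}
The contribution of this paper is the proof. The argument of~\cite{Draganic}
uses hybrid expanders, the Friedman--Pippenger theorem with rollback, and a
recursive family of trees that prepares all $k$ cycles in advance. The
argument of~\cite{AGH} has two separate constructions of an outer cycle,
combined by a reselection argument. One uses tree extendability. The other
uses a network of disjoint paths, the Alon--Seymour--Thomas separator theorem
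and a theorem on rooted clique minors.

We need none of these tools. We prove instead the following statement, which
does not mention nesting and appears to be new. Write $e(X)$ for the number of
edges spanned by a vertex set $X$. The \emph{density} of a nonempty set $X$ is
$e(X)/|X|$, and the density of a graph is that of its vertex set.

\begin{prop}\label{prop:key}
For all $0<\eps\le1/50$ and $t>0$ there is $D$ such that every $n$-vertex
graph $G$ of density at least $D$ has a vertex set $A$ of density at least $t$
with the following property. For any distinct $v_1,\dots,v_s\in A$ with
$3\le s\le|A|^\eps$, there is a cycle in $G$ of length at most $n^{3\eps}$
that visits $v_1,\dots,v_s$ in this order and has no edge with both ends in
$\{v_1,\dots,v_s\}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$, for all $\gamma$ at once. Let
$\eps=\min\{\gamma/3,1/50\}$. For $k=1$, apply Proposition~\ref{prop:key} with
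$t=3^{1/\eps}$. Since $|A|>t$, any three vertices of $A$ lie on a cycle of
length at most $n^\gamma$.

For $k\ge2$, apply it with $t=D(k-1,\eps)$. By induction, $G[A]$ contains
nested cycles $C_1,\dots,C_{k-1}$, where $C_{k-1}=v_1\cdots v_sv_1$ and
$s\le|A|^\eps$. Let $C_k$ be the cycle through $v_1,\dots,v_s$ given by the
proposition. All edges of the earlier cycles have both ends in
$\{v_1,\dots,v_s\}$, so $C_k$ uses none of them. Thus $C_1,\dots,C_k$ are
nested, and they have length at most $n^{3\eps}\le n^\gamma$.
\end{proof}

The proposition rests on two ideas. First, we take $A$ inside a
\emph{smallest} dense set $W$ of a weak expander. All smaller sets are sparse,
so Hall's theorem gives disjoint trees, of size a power of $|W|$, rooted at
the $v_i$. Second, we join the leaves of these trees by \emph{independent
random paths}. The chance that two such paths meet is bounded in terms of the
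size of the trees alone, however long the paths are. So we never need a lower
bound on $|W|$ in terms of $n$, and this is why constant degree is enough.

\paragraph{Ideas from elsewhere.}
Attaching trees to a cycle and joining their leaves in an expander is the
scheme of both~\cite{AGH} and~\cite{Draganic}, with a precursor
in~\cite{GKKL}. Ai, Gutin and Hao also get local sparsity from a minimal
choice (of a family of cycles), and they also keep many neighbours outside the
set that holds the inner cycles; for the latter see also K\"uhn and
Osthus~\cite{KO}. Lemma~\ref{lem:expander} is a weak form of the expander
theorem of Koml\'os and Szemer\'edi~\cite{KS}, proved as in~\cite{AGH} but
with a different potential function. Lemma~\ref{lem:random} is an analogue of
the isoperimetric resistance bound of Benjamini and Kozma~\cite{BK}. Its proof
uses the standard duality between extremal length and random paths of small
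overlap; see~\cite{APC}.

\section{Two lemmas on expansion}

From now on $0<\eps\le1/50$ is fixed. The constants in $O(\cdot)$ and the
meaning of ``large'' depend only on $\eps$. We write $N(X)$ for the set of
vertices outside $X$ that have a neighbour in $X$, and $\|\cdot\|$ for the
Euclidean norm. An $n$-vertex graph is an \emph{expander} if
\[
 |N(X)|\ge\tfrac{\eps}{2}|X|^{1-\eps}\qquad\text{whenever }1\le|X|\le n/2 .
\]

\begin{lem}\label{lem:expander}
For every $d>0$, every graph of density at least $2d$ has an induced subgraph
that is an expander and has minimum degree at least $d$.
\end{lem}

\begin{proof}
For $x\ge1$ let $f(x)=d(2x-x^{1-\eps})$, so that $0<f(x)<2dx$ and
$d\le f'(x)\le2d$. Choose an induced subgraph $G$, with $n\ge1$ vertices and
more than $f(n)$ edges, with $n$ as small as possible. (The whole graph is a
candidate.) Then $n\ge2$, and by minimality every degree in $G$ exceeds
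$f(n)-f(n-1)\ge d$.

Let $X\subseteq V(G)$ have size $x$, where $1\le x\le n/2$, and let
$y=|N(X)|$. If $x+y=n$, then $y\ge x$ and we are done. Otherwise $X\cup N(X)$
and $V(G)\setminus X$ are proper subsets of $V(G)$, and every edge lies within
one of them. Hence
\[
 f(n)<f(x+y)+f(n-x)\le f(x)+2dy+f(n-x).
\]
Rearranging, and using the mean value theorem and $n-x\ge x$, we get
\[
 2y>x^{1-\eps}-\bigl(n^{1-\eps}-(n-x)^{1-\eps}\bigr)
 \ge x^{1-\eps}-(1-\eps)x(n-x)^{-\eps}\ge\eps x^{1-\eps}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:random}
Let $q$ be large, and let $B,B'$ be disjoint sets, each of at least $q$
vertices, in an $n$-vertex expander. Then there is a probability distribution
on the paths of length $O(n^\eps)$ from $B$ to $B'$ such that
$\|p\|\le q^{-1/3}$, where $p(v)$ is the probability that $v$ is an internal
vertex of the path.
\end{lem}

\begin{proof}
We first show that, \emph{for any nonnegative vertex weights $w$ with
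$\|w\|=1$, there is a path of length $O(n^\eps)$ from $B$ to $B'$ whose
internal vertices have total weight at most $q^{-1/3}$.}

Let $X_0=B$. As long as $x_j:=|X_j|\le n/2$, form $X_{j+1}$ by adding to $X_j$
all vertices of $N(X_j)$ of weight at most $x_j^{-2/5}$. Since $\|w\|=1$, at
most $x_j^{4/5}$ vertices are heavier than this. As $x_j\ge q$ is large,
\[
 x_{j+1}-x_j\ge\tfrac\eps2x_j^{1-\eps}-x_j^{4/5}\ge\tfrac\eps4x_j^{1-\eps}.
\]
So for each $y\ge q$, only $O(y^\eps)$ steps have $y\le x_j<2y$. Summing over
$y=q,2q,4q,\dots$ up to $n/2$, we see that the process stops after $O(n^\eps)$
steps, and that the thresholds used satisfy
\[
 \sum_j x_j^{-2/5}=O(q^{\eps-2/5})\le\tfrac12q^{-1/3}.
\]
Each vertex of the final set is reached from $B$ by a path that, after its
first vertex, uses at most one vertex from each step. Thus more than $n/2$
vertices are reached from $B$ by paths of length $O(n^\eps)$ and weight at
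most $\frac12q^{-1/3}$, not counting the first vertex. The same holds for
$B'$. Some vertex is reached from both sets, and the union of its two paths
contains the required path.

Now consider all paths from $B$ to $B'$ that obey the length bound just
obtained, which does not depend on $w$. The possible vectors $p$ form the
convex hull of the indicator vectors of the interiors of these paths. Choose
$p$ in this convex hull with $\|p\|$ minimum; we may assume $p\ne0$. Taking
$w=p/\|p\|$ above gives one of these indicator vectors, $\chi$, with
$\langle p,\chi\rangle\le q^{-1/3}\|p\|$. Moving from $p$ towards $\chi$ cannot
decrease the norm, so $\langle p,\chi-p\rangle\ge0$. Therefore
$\|p\|^2\le\langle p,\chi\rangle\le q^{-1/3}\|p\|$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}

We use Hall's theorem in the following form. Let $r$ be a positive integer,
and suppose that in a finite family of finite sets, the union of any $j$
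members has at least $rj$ elements, for every $j$. Then one can choose $r$
elements from each member so that no element is chosen twice.

We may assume that $t$ is a large integer. Put
\[
 K=36t\qquad\text{and}\qquad D=6K^3 .
\]
It suffices to prove the conclusion for an induced subgraph of $G$. So by
Lemma~\ref{lem:expander} we may assume that $G$ is an $n$-vertex expander of
minimum degree at least $3K^3$.

\paragraph{Step 1: a smallest dense set.}
Let $W$ be a smallest nonempty vertex set of density at least $3t$; the set
$V(G)$ is a candidate. Put $m=|W|$. Then $n\ge m>6t$, so $m$ and $n$ are
large.

Every nonempty set $X$ of size $x\le2m$ has density less than $9t$. For $x<m$
this is immediate from the choice of $W$. For $x\ge m$, averaging over the
$(m-1)$-element subsets of $X$ gives
\[
 e(X)\,\frac{(m-1)(m-2)}{x(x-1)}<3t(m-1),
 \qquad\text{so}\qquad
 \frac{e(X)}{x}<3t\,\frac{2m-1}{m-2}\le9t .
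\]
Consequently, for any vertex sets $X\ne\varnothing$ and $Z$, not necessarily
disjoint,
\begin{equation}\label{eq:sparse}
 \sum_{v\in X}|N(v)\cap Z|\le2e(X\cup Z)<K|X|
 \qquad\text{if }|Z|\le|X|\le m .
\end{equation}
This has the following consequence for every positive integer $r$.

\begin{itemize}
\item[$(*)$] \emph{Suppose that $|U|\le m$ and that each $u\in U$ has a list
$L(u)$ of at least $rK$ of its neighbours. Then one can choose $r$ vertices
from each list so that no vertex is chosen twice.}
\end{itemize}

Indeed, otherwise Hall's theorem gives a nonempty $X\subseteq U$ whose lists
have a union of size less than $r|X|$. Split this union into $r$ sets $Z$ of
size at most $|X|$. Summing~\eqref{eq:sparse} over them gives
$\sum_{u\in X}|L(u)|<rK|X|$, a contradiction.

\paragraph{Step 2: the set $A$.}
We find a set $A\subseteq W$ of density at least $t$ such that
\begin{equation}\label{eq:outside}
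 \text{every vertex of $G$ has at least $K^2$ neighbours outside $A$.}
\end{equation}
Let $Y$ be the set of all vertices with at least $K$ neighbours in $W$.
Vertices outside $Y$ satisfy~\eqref{eq:outside} for any $A\subseteq W$, by the
minimum degree. Also $|Y|<m$, since otherwise $m$ vertices of $Y$ would
violate~\eqref{eq:sparse} with $Z=W$.

Apply $(*)$ with $U=Y$, $L(u)=N(u)$ and $r=3K^2$, and divide the vertices
chosen for each $u$ into three equal parts. This gives disjoint sets
$R_1,R_2,R_3$, each containing at least $K^2$ neighbours of every vertex of
$Y$. An edge meets at most two of these sets. So for some $i$, the set
$A=W\setminus R_i$ spans at least $e(W)/3\ge tm$ edges. This set has density
at least $t$ and satisfies~\eqref{eq:outside}.

\paragraph{Step 3: disjoint trees.}
Let $S=\{v_1,\dots,v_s\}\subseteq A$ be as in the proposition, so that
$s\le m^{\eps}\le m^{1/50}$. Let $h\ge1$ be the integer with
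$K^{h-1}<m^{1/3}\le K^h$; then $h=O(\log m)$. By~\eqref{eq:outside}, we can
give every vertex $v$ of $G$ a list $L(v)$ of exactly $K^2$ neighbours outside
$A$. Let $U$ be the set of vertices reachable from $S$ in at most $h-1$ moves,
where a move goes from a vertex to a member of its list. Then $S\subseteq U$
and
\[
 |U|\le s\bigl(1+K^2+\dots+K^{2(h-1)}\bigr)\le2sm^{2/3}\le m .
\]
Apply $(*)$ with $r=K$, and call the $K$ vertices chosen from $L(u)$ the
\emph{children} of $u$. No vertex has two parents. No vertex of $S$ has a
parent, because the lists avoid $A$. So a chain of descendants starting in $S$
is determined by its last vertex. By the definition of $U$, every such chain
of fewer than $h$ moves can be continued in $K$ ways. Hence the first $h$
generations of descendants give vertex-disjoint complete $K$-ary trees of
height $h$, rooted at $v_1,\dots,v_s$.

Divide the children of $v_i$ into two equal halves. This splits its tree into
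two trees $T_i^+$ and $T_i^-$ that share only the root $v_i$. Each has
$K^h/2\ge q:=m^{1/3}/2$ leaves.

\paragraph{Step 4: joining the trees at random.}
Read indices modulo $s$. Independently for each $i$, use
Lemma~\ref{lem:random} to choose a random path $P_i$ in $G$ from a leaf of
$T_i^+$ to a leaf of $T_{i+1}^-$. Let $I_i$ be its set of internal vertices,
and let $p_i(v)=\Pr(v\in I_i)$. With $\eta=q^{-1/3}=O(m^{-1/9})$ we have
$\|p_i\|\le\eta$, and in particular $p_i(v)\le\eta$ for every $v$.

Let $J_i$ consist of the $2h$ non-root vertices on the two root-to-leaf paths,
in $T_i^+$ and $T_{i+1}^-$, that lead to the ends of $P_i$. The sets
$S,J_1,\dots,J_s$ are always pairwise disjoint. For $j\ne i$, the set $I_i$ is
independent of $(I_j,J_j)$. Thus
\[
 \Pr(I_i\cap I_j\ne\varnothing)\le\langle p_i,p_j\rangle\le\eta^2,\qquad
 \Pr(I_i\cap J_j\ne\varnothing)\le2h\eta,\qquad
 \Pr(I_i\cap S\ne\varnothing)\le s\eta .
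\]
Since $m$ is large, the sum of all these probabilities is at most
\[
 s^2(2h+2)\eta=O\bigl(m^{2/50-1/9}\log m\bigr)<1 .
\]
So we can choose the paths so that the $s$ sets $I_i\cup J_i$ are pairwise
disjoint and avoid $S$.

Each set $I_i\cup J_i$ induces a connected subgraph that contains a neighbour
of $v_i$ and a neighbour of $v_{i+1}$. Hence there is a path from $v_i$ to
$v_{i+1}$ whose interior is nonempty and lies in $I_i\cup J_i$. These $s$
paths form a cycle that visits $v_1,\dots,v_s$ in order and has no edge with
both ends in $S$. Since $m\le n$ and $n$ is large, its length is at most
\[
 s\bigl(1+2h+O(n^\eps)\bigr)=O(n^{2\eps})\le n^{3\eps}.
\]
This proves Proposition~\ref{prop:key}, and with it
Theorem~\ref{thm:main}.\qed

\end{document}
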